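\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Spec{\operatorname{Spec}}
\def\Ann{\operatorname{Ann}}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\VV{\mathcal{V}}
\def\II{\mathcal{I}}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\ol{\overline}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Localization for homological vector fields]{A short proof of the localization theorem for homological vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

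\begin{abstract}
We give a short proof of the Serganova--Sherman localization theorem for a homological vector field on a smooth affine supervariety. The local analysis is replaced by a one-line identity. The proof applies to every equivariant vector bundle, so one hypothesis of the theorem can be dropped.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Consider a smooth affine supervariety $X$ carrying a \emph{homological} vector field $Q$, meaning an odd derivation of $\Bbbk[X]$ whose square is diagonalizable. For an equivariant vector bundle $\VV$, the operator $Q$ is a differential on the $Q^2$-invariant sections of $\VV$. Its cohomology $DS_Q\Gamma(X,\VV)$ is an instance of the Duflo--Serganova functor, which originates in \cite{DS} and is surveyed in \cite{GHSS}.

Serganova and Sherman proved in Thm.~4.1 of \cite{SS} that this cohomology can be computed on a smooth, closed, $Q$-stable subvariety $Y$ containing the zeros of $Q$. They assume that at each zero, $Q$ maps the odd part of the conormal space of $Y$ isomorphically onto the even part, and that the fiber of $\VV$ lifts equivariantly to local sections. Their result is an algebraic counterpart of the localization of Berezin integrals in \cite{SZ}, and they use it to compute $DS_Q$ for many supergroups and homogeneous superspaces. The purpose of this note is to prove their theorem by a shorter argument, which needs no lifting assumption on $\VV$ (Theorem~\ref{main_thm}).

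The idea is the following. Let $\xi$ be an odd eigenfunction of $Q^2$, and put $t=Q\xi$. Where $t$ is invertible, multiplication by $\xi/t$ is a contracting homotopy for $Q$. This homotopy has a pole along $t=0$. However, \emph{it has no pole on the ideal $(\xi,t)$}, because $\xi^2=0$:
\[
\frac{\xi}{t}\,(\xi a+tb)=\xi b .
\]
So that ideal has no cohomology whenever $t$ is a non-zero-divisor. Near a zero of $Q$, the ideal of $Y$ is generated by such pairs $(\xi_i,t_i)$, and we remove them one at a time. A \v{C}ech complex then gives the global statement.

\subsection{Relation to earlier work}
The only earlier proof that we know of is the one in \cite{SS}. We keep three things from it: the reduction to sections vanishing on $Y$, the choice of the pairs $(\xi_i,t_i)$, and the \v{C}ech argument over open sets defined by eigenfunctions.

The difference is in the local statement, which is the bulk of that proof. There the pairs are completed to a system of eigencoordinates on an open set found using a Berezinian (Lem.~3.8 of \cite{SS}), and the algebra of functions is split (Lem.~2.1). Next $Q$ is expanded by degree in the $\xi_i$, the lowest term is recognized as a Koszul differential, and acyclicity is transferred from that term to $Q$ (Lem.~4.6). Vector bundles are then handled by an equivariant trivialization, which is the source of the lifting assumption. Points where $Q$ does not vanish have their own argument (Lem.~3.7). Our Lemma~\ref{key_lemma} replaces all of these steps. We use no result of \cite{SS}, no theorem on Koszul homology, and nothing about projective modules over Lie superalgebras.

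The homotopy $\xi/Q\xi$ is classical away from the zeros of $Q$; see \cite{BV}, \cite{SZ}, and the end of the proof of Lem.~3.7 in \cite{SS}. When $Q^2=0$, Lemma~\ref{key_lemma} is a variant of the familiar fact that adjoining an odd variable to kill a non-zero-divisor is equivalent to dividing by it, and treating one variable at a time is the method of Tate \cite{T}. In physics, such pairs are cancelled under the name of trivial or contractible pairs (Sec.~5 of \cite{Br}; see Sec.~3 of \cite{ADS} for a recent use with the Duflo--Serganova functor). That is usually done with a homotopy built from a grading by polynomial degree in the pairs, which an affine supervariety need not have.

\subsection{Summary of sections}
Section~2 fixes notation and proves a standard fact about smooth subvarieties. Section~3 contains the lemma on one pair $(\xi,Q\xi)$. The theorem is stated and proved in Section~4.

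\section{Supergeometric preliminaries}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Parity is indicated by the subscripts $\ol0$ and $\ol1$, and all ideals and modules are graded by parity.

\subsection{Notation for supervarieties}
Let $X$ be an affine supervariety and $A=\Bbbk[X]$. Then $A_{\ol0}$ is a finitely generated commutative algebra and $A$ is a finite module over it. All localizations are taken over $A_{\ol0}$. A point $x\in X(\Bbbk)$ has maximal ideal $\m_x\sub A$, and the stalk of a module $M$ at $x$ is written $M_x$.

If $\VV$ is a vector bundle, then $M=\Gamma(X,\VV)$ is a direct summand of a free $A$-module. If $Y$ is a closed subvariety with ideal $I=\Gamma(X,\II_Y)$, then $\Gamma(Y,\VV|_Y)=M/IM$, and the conormal space at $z\in Y(\Bbbk)$ is $\NN_Y^\vee|_z=I/\m_zI$.

\subsection{Smooth subvarieties}
Smoothness of $X$ at $z$ means that the completion of $A_z$ is a superalgebra of formal power series in finitely many even and odd variables; see the appendix of \cite{She}. We use two basic facts.
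\begin{enumerate}
\item[(a)] A local homomorphism of power series superalgebras which is bijective on cotangent spaces is an isomorphism. In particular, homogeneous elements of the maximal ideal with independent differentials can be taken among the variables.
\item[(b)] For a proper ideal $J\sub A_z$, the ring $A_z/J$ embeds in its completion, which is $\widehat{A_z}/J\widehat{A_z}$. This is Krull's theorem together with exactness of completion (Ch.~10 of \cite{AM}), applied over the even part of $A_z$.
\end{enumerate}
The next lemma is well known, and is our only use of smoothness.

\begin{lemma}\label{lemma_smooth}
Suppose that $X$ and $Y$ are smooth at $z\in Y(\Bbbk)$, and that homogeneous elements $u_1,\dots,u_r\in I$ project to a basis of $I/\m_zI$. Then they generate $I_z$, and each even $u_j$ is a non-zero-divisor in $A_z/(u_1,\dots,u_{j-1})$.
\end{lemma}

\begin{proof}
Choose a subset of the $u_j$ projecting to a basis of $(I+\m_z^2)/\m_z^2$, and let it generate the ideal $J\sub A_z$. The surjection $A_z/J\to A_z/I_z$ is bijective on cotangent spaces, and both rings complete to power series superalgebras. By (a) and (b) it is injective, so $J=I_z$. Hence the subset spans $I/\m_zI$, and so consists of all the $u_j$. They therefore have independent differentials, and $A_z/(u_1,\dots,u_{j-1})$ embeds in a power series superalgebra having $u_j$ as a variable.
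\end{proof}

\section{\texorpdfstring{$\q$}{q}-supervarieties}

\subsection{\texorpdfstring{$\q$}{q}-modules}
As in \cite{SS}, a \emph{$\q$-module} is a super vector space $V$, of any dimension, with an odd operator $Q$ such that $Q^2$ is diagonalizable. A \emph{weight vector} is a homogeneous element of an eigenspace of $Q^2$. The operator $Q$ takes weight vectors to weight vectors, and every $Q^2$-stable graded subspace is spanned by weight vectors.

\begin{definition}
The space $DS_QV$ is the cohomology of $Q$ on $\ker Q^2\sub V$. We call $V$ \emph{acyclic} if $DS_QV=0$.
\end{definition}

Thus $V$ is acyclic exactly when $Qv=0$ implies $v\in QV$: if $v=Qw$ and $Qv=0$, then $v$ and $w$ automatically lie in $\ker Q^2$.

\begin{lemma}\label{lemma_exact}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of $\q$-modules. If two of its terms are acyclic, so is the third. If $V'$ is acyclic, then $DS_QV\to DS_QV''$ is an isomorphism.
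\end{lemma}

\begin{proof}
Since $Q^2$ is diagonalizable, its kernels form a short exact sequence of $\mathbb{Z}/2$-graded complexes. Take the long exact sequence in cohomology.
\end{proof}

\subsection{Equivariant modules}
An \emph{affine $\q$-supervariety} is an affine supervariety $X=\Spec A$ with an odd derivation $Q$ making $A$ a $\q$-module. Its vanishing set $Z(Q)$ has as closed points those $z$ with $Q(A)\sub\m_z$.

\begin{definition}
An \emph{equivariant module} is an $A$-module $M$ which is also a $\q$-module, and satisfies $Q(av)=Q(a)v+(-1)^{\ol a}aQ(v)$ for homogeneous $a\in A$ and all $v\in M$. A vector bundle is \emph{$\q$-equivariant} if its global sections are given such a structure.
\end{definition}

It follows that $Q^2(av)=Q^2(a)v+aQ^2(v)$, so eigenvalues add under multiplication. If $g\in A$ is an even weight vector, the quotient rule extends $Q$ to $M[g^{-1}]$. This module is spanned by the weight vectors $v/g^k$, with $v\in M$ a weight vector, so it is again equivariant. The natural maps between such localizations commute with $Q$.

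\begin{lemma}\label{key_lemma}
Let $M$ be an equivariant module, let $\xi\in A$ be an odd weight vector, and put $t=Q\xi$. If multiplication by $t$ is injective on $M$, then $\xi M+tM$ is an acyclic $\q$-submodule of $M$.
\end{lemma}

\begin{proof}
We have $Qt=Q^2\xi\in\Bbbk\xi$. Hence $\xi M+tM$ is $Q$-stable, and $Q(t)\xi=0$. Suppose that $v=\xi a+tb$ satisfies $Qv=0$. Then
\[
tv=Q(\xi v)=Q(t\xi b)=t\,Q(\xi b).
\]
Cancelling $t$ gives $v=Q(\xi b)$.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main_thm}
Let $X$ be a smooth affine $\q$-supervariety and $Z=Z(Q)$. Assume that a smooth closed subvariety $Y\sub X$ satisfies:
\begin{enumerate}
\item $Z(\Bbbk)\sub Y(\Bbbk)$;
\item $Q(\II_Y)\sub\II_Y$;
\item at each $z\in Z(\Bbbk)$, the map $Q:(\NN_Y^\vee|_z)_{\ol1}\to(\NN_Y^\vee|_z)_{\ol0}$ is bijective.
\end{enumerate}
Then for every $\q$-equivariant vector bundle $\VV$ on $X$, the action of $Q$ descends to make $Y$ a $\q$-supervariety and $\VV|_Y$ a $\q$-equivariant vector bundle, and restriction of sections induces an isomorphism
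\[
DS_Q\Gamma(X,\VV)\xrightarrow{\ \sim\ }DS_Q\Gamma(Y,\VV|_Y).
\]
\end{thm}

This is Thm.~4.1 of \cite{SS} without its hypothesis (4), which requires the map $\Gamma(U,\VV)\to\VV|_z$ to have a $Q$-equivariant section for a suitable neighborhood $U$ of each $z\in Z(\Bbbk)$. The following variation on Ex.~3.11 of \cite{SS} shows that this hypothesis does not follow from the others.

\begin{example}
Take $\Bbbk[X]=\Bbbk[t,\xi,\eta]$ with $t$ even and $\xi,\eta$ odd, $Q=t\partial_\xi$, and $Y=\{t=\xi=0\}$. Conditions (1)--(3) hold, with $Z$ the origin. Let $\VV$ be $\OO_X$ with the action $a\mapsto Qa+\eta a$. An equivariant section of the map to the fiber would give a local function $a$, equal to $1$ at the origin, with $Qa+\eta a=0$. Restricting to $Y$ would give $\eta=0$, so there is none. Theorem~\ref{main_thm} still applies, and identifies $DS_Q\Gamma(X,\VV)$ with the cohomology of multiplication by $\eta$ on $\Bbbk[\eta]$, which is zero.
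\end{example}

\subsection{Proof of Theorem \ref{main_thm}}
Write $A=\Bbbk[X]$, $I=\Gamma(X,\II_Y)$ and $M=\Gamma(X,\VV)$. By (2), both $I$ and $IM$ are $Q$-stable, so $A/I$ and $M/IM$ inherit the required structures. By Lemma~\ref{lemma_exact}, applied to $0\to IM\to M\to M/IM\to0$, it remains to prove the following.

\begin{prop}\label{main_prop}
The $\q$-module $N:=IM$ is acyclic.
\end{prop}

\begin{proof}
Call an even weight vector $f\in A$ \emph{good} if $N[g^{-1}]$ is acyclic for every even weight vector $g\in fA$. We first find, for each closed point, a good function that does not vanish there.

\medskip
\textbf{Points outside $Z$:} Let $x\notin Z(\Bbbk)$. Since weight vectors span $A$, there is a weight vector $\xi$ such that $f:=Q\xi$ does not vanish at $x$. Necessarily $f$ is even and $\xi$ is odd. For $g$ as above, $f$ acts invertibly on $N[g^{-1}]$, so
\[
N[g^{-1}]=\xi N[g^{-1}]+fN[g^{-1}]
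\]
is acyclic by Lemma~\ref{key_lemma}. Thus $f$ is good.

\medskip
\textbf{Points of $Z$:} Let $z\in Z(\Bbbk)$, which lies on $Y$ by (1). Choose odd weight vectors $\xi_1,\dots,\xi_n\in I$ projecting to a basis of $(I/\m_zI)_{\ol1}$. By (3), the elements $t_i:=Q\xi_i\in I$ project to a basis of $(I/\m_zI)_{\ol0}$. The ideals
\[
J_0:=0,\qquad J_i:=(t_1,\xi_1,\dots,t_i,\xi_i)\sub I
\]
are $Q$-stable, because $Qt_i\in\Bbbk\xi_i$. Lemma~\ref{lemma_smooth} says precisely that the finitely generated $A$-module
\[
T:=I/J_n\ \oplus\ \bigoplus_{i=1}^n\ker\big(t_i:A/J_{i-1}\to A/J_{i-1}\big)
\]
has $T_z=0$. Hence $\Ann T\not\sub\m_z$. Since the $t_i$ are weight vectors, $Q^2$ acts on $T$, and the formula $Q^2(a)\tau=Q^2(a\tau)-aQ^2(\tau)$ shows that $\Ann T$ is $Q^2$-stable. So $\Ann T$ contains a weight vector $f$ with $f(z)\neq0$, which is necessarily even.

To see that $f$ is good, let $g\in fA$ be an even weight vector and put $L=M[g^{-1}]$. As $T[g^{-1}]=0$, we have $N[g^{-1}]=J_nL$, and $t_i$ is injective on $(A/J_{i-1})[g^{-1}]$. Then $t_i$ is also injective on $L_i:=L/J_{i-1}L$, which is a direct summand of a free module over that ring. By Lemma~\ref{key_lemma}, each quotient
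\[
J_iL/J_{i-1}L=\xi_iL_i+t_iL_i
\]
is acyclic. By Lemma~\ref{lemma_exact} and induction, so is $J_nL=N[g^{-1}]$.

\medskip
\textbf{Gluing:} The good functions have no common zero, so finitely many of them, say $f_1,\dots,f_r$, generate the unit ideal of $A_{\ol0}$. The augmented \v{C}ech complex
\[
0\to N\to C^1\to\dots\to C^r\to0,\qquad
C^p=\bigoplus_{i_1<\dots<i_p}N\big[(f_{i_1}\cdots f_{i_p})^{-1}\big],
\]
is then exact, as it is for any module over a commutative ring: it becomes contractible after inverting any one $f_i$. Its maps commute with $Q$, and every $C^p$ is acyclic because the $f_i$ are good. Let $K^p$ be the kernel of the map leaving $C^p$, so that $K^1\cong N$ and $K^r=C^r$. Applying Lemma~\ref{lemma_exact} to $0\to K^p\to C^p\to K^{p+1}\to0$ for $p=r-1,\dots,1$ shows that $N$ is acyclic. This proves the proposition, and with it Theorem~\ref{main_thm}.
\end{proof}

\begin{remark}
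The proof uses smoothness of $X$ and $Y$ only at the points of $Z$. The assumption that $\VV$ is a vector bundle serves only to pass the injectivity of $t_i$ from $(A/J_{i-1})[g^{-1}]$ to $L_i$, for which flatness is enough. So $DS_QM\cong DS_Q(M/IM)$ holds for every flat equivariant module $M$, finitely generated or not.
\end{remark}

\end{document}
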